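\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}

\title{Asymmetric Palette Sparsification via a Single Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textbf{asymmetric palette sparsification theorem (APST)} of Assadi and
Yazdanyar (TheoretiCS 2026) gives the vertices of a graph random lists of
colors, of average size $O(\log^2 n)$, from which the greedy algorithm finds a
$(\Delta+1)$ coloring with high probability. It holds more generally for
$(\deg+1)$-list coloring.

The original proof and two recent simplifications all control the number of
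colors still available to a vertex. They do so with a hypergeometric tail
bound, a Chernoff bound, or the generating function of a binomial variable.
Both simplifications also change how the lists are sampled.

We prove the theorem, with its original lists and in its list coloring form,
by \textbf{one union bound} that never counts the available colors. If the
greedy algorithm is stuck at a vertex with a list of $k$ colors, then $k$ of its
neighbors hold exactly those colors. There are fewer ways to choose these
neighbors than to choose the list. It therefore suffices to bound the
probability that $k$ fixed vertices all come early in a random order.
\end{abstract}

\section{Introduction}\label{sec:intro}

The greedy algorithm colors every $n$-vertex graph of maximum degree $\Delta$
with $\Delta+1$ colors, since the neighbors of a vertex are too few to hold all
the colors. How many of these colors does a vertex really need to have at hand?
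Assadi, Chen, and Khanna~\cite{ACK19} showed that a small random sample is
enough.

\begin{theorem}[\textbf{Palette Sparsification Theorem (PST)}~\cite{ACK19}]
Give each vertex of an $n$-vertex graph of maximum degree $\Delta$ an
independent, uniformly random list of $O(\log n)$ colors out of
$\{1,\ldots,\Delta+1\}$. With high probability, some proper coloring gives every
vertex a color from its list.
\end{theorem}

An edge matters only when the lists of its endpoints meet, and few edges do.
This is the source of the streaming, sublinear time, and massively parallel
algorithms of~\cite{ACK19}. The theorem has since been sharpened and
extended~\cite{AA20,HKNT22,KK23}, but these proofs are long and the coloring they
find is not the greedy one.

Assadi and Yazdanyar~\cite{AY26}, inspired by the random-order protocol of Flin
and Mittal~\cite{FM24}, found that greedy coloring does work if the lists may
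have different sizes.

\begin{quote}
\textbf{Asymmetric Palette Sparsification Theorem (APST)}~\cite{AY26}.
Order the vertices at random, and let the $i$-th vertex from the end sample
$O((n/i)\log n)$ colors from its palette (or the whole palette, if that is
smaller). The average list then has $O(\log^2 n)$ colors, and with high
probability the greedy algorithm, run in this order, colors every vertex from
its list.
\end{quote}

We know of three proofs of this theorem or a variant of it. Each bounds from
below the number of colors available to a vertex $v$, using the number $Y$ of
neighbors that come after $v$. Each then analyzes the distribution of $Y$.
\begin{itemize}
\item Assadi and Yazdanyar~\cite{AY26} apply a hypergeometric tail bound to $Y$.
They treat $(\deg+1)$-list coloring first and derive the $(\Delta+1)$ version by
a coupling.
\item El-Hayek, Henzinger, and Zheng~\cite{EHZ26} order the vertices by
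independent geometric levels and apply a Chernoff bound. Their lists have
expected size $O(\log n\log\Delta)$.
\item McGregor~\cite{McG26} gives the simplest proof known to us. He orders the
vertices by independent uniform reals and puts each color in the list of $v$
independently, with a probability $p$ that depends on the real drawn by $v$.
This makes $Y$ conditionally binomial, so he can evaluate $\E[(1-p)^Y]$ in place
of a tail bound. His lists also have expected size $O(\log n\log\Delta)$.
\end{itemize}
The last two results are stated for the common palette $\{1,\ldots,\Delta+1\}$.
They gain independence by changing the sampling scheme, and they bound the list
sizes in expectation rather than with certainty.

\paragraph{Our contribution.}
We show that there is no need to count available colors or to analyze $Y$.
Suppose the algorithm is stuck at a vertex $v$ whose list has $k$ colors. Then
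some set $T$ of $k$ earlier neighbors holds \emph{exactly} this list. For a
palette of $\deg(v)+1$ colors, we have
\[
\underbrace{\binom{\deg(v)}{k}}_{\text{choices of $T$}}
\;\cdot\;
\underbrace{\binom{\deg(v)+1}{k}^{-1}}_{\text{chance that the list matches $T$}}
\;\le\; 1 .
\]
So a union bound over $T$ costs nothing. What remains is the probability that
$k$ \emph{fixed} vertices all avoid the last $i$ places of the order, and this is
at most $(1-i/n)^k$. That is the whole argument, and
Lemma~\ref{lem:color} writes it out.

The proof uses only the union bound and $1-x\le e^{-x}$. It needs no tail bound,
no generating function, and no change to the sampling scheme of~\cite{AY26}. It
also covers $(\deg+1)$-list coloring and $(\Delta+1)$ coloring at once, so the
coupling disappears. Appendix~\ref{sec:sharp}, which the main proof does not use,
shows that the same count recovers the $O(\log n\log\Delta)$ bound
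of~\cite{EHZ26,McG26}, with McGregor's leading constant and now with certainty.

The theorem, the sampling scheme, the list size calculation, and the algorithms
of Section~\ref{sec:algs} come from~\cite{AY26,ACK19}. What is new here is the
proof of colorability. The observation that concentration can be avoided in this
problem is McGregor's. A union bound over $k$-subsets in place of an exponential
moment is a classical device, familiar from proofs of Chernoff
bounds~\cite{SSS95,IK10}. The probability that a list falls inside a given set of
blocked colors is also written as a ratio of binomial coefficients
in~\cite{EHZ26,Fu26}, but there it is not cancelled against a count of sets of
neighbors.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Throughout, $G=(V,E)$ is a simple graph with $n\ge 2$ vertices and maximum degree
$\Delta$, and $[t]:=\{1,\ldots,t\}$. ``With high probability'' means with
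probability $1-n^{-\Omega(1)}$, and $\Ot(\cdot)$ hides factors polylogarithmic
in $n$.

\paragraph{The greedy algorithm.}
The input is a bijection $\pi:V\to[n]$ and a list $L(v)$ of colors for each
vertex $v$. We call $\pi(v)$ the \textbf{rank} of $v$. The algorithm visits the
vertices from rank $n$ down to rank $1$. It gives $v$ the smallest color of
$L(v)$ that no neighbor of $v$ holds. If there is no such color, it is
\textbf{stuck} at $v$ and stops. A run that is never stuck produces a proper
coloring from the lists.\footnote{``Smallest'' refers to any fixed order of the
colors. Any other rule that does not look at the lists of unvisited vertices
works equally well.}

\section{Asymmetric Palette Sparsification}\label{sec:apst}

The main theorem of~\cite{AY26} is the case $|S(v)|=\deg(v)+1$ of the following
statement.

\begin{theorem}[\textbf{APST for $(\deg+1)$-list coloring}]\label{thm:apst}
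Suppose each vertex $v$ of $G$ has a palette $S(v)$ of more than $\deg(v)$
colors. Draw a uniformly random bijection $\pi:V\to[n]$, and
put\footnote{Rounding is left implicit in~\cite{AY26}. Rounding down instead
would multiply our bound on the failure probability by at most $e$.}
\[
k_i:=\left\lceil\frac{40\,n\ln n}{i}\right\rceil \quad (i\in[n]),
\qquad\qquad
\ell(v):=\min\bigl(|S(v)|,\;k_{\pi(v)}\bigr).
\]
Given $\pi$, let each $L(v)$ be an independent, uniformly random
$\ell(v)$-subset of $S(v)$. Then:
\begin{itemize}
\item \textbf{\emph{List sizes:}} Always $\sum_{v}\ell(v)=O(n\log^2 n)$.
Moreover, for all distinct $u,v\in V$,
\[
\E[\ell(v)]=O(\log^2 n)
\qquad\text{and}\qquad
\E[\ell(u)\,\ell(v)]=O(\log^4 n).
\]
\item \textbf{\emph{Colorability:}} With probability at least $1-n^{-38}$, the
greedy algorithm properly colors $G$ from the lists $L(v)$.
\end{itemize}
\end{theorem}

We prove the two parts in turn. The first is a harmonic sum, as in~\cite{AY26}.

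\begin{lemma}[\textbf{List sizes}]\label{lem:sizes}
The three bounds on list sizes in Theorem~\ref{thm:apst} hold.
\end{lemma}

\begin{proof}
Let $K:=\sum_{i=1}^n k_i=O(n\log^2 n)$. We have $\ell(v)\le k_{\pi(v)}$, and
$(\pi(u),\pi(v))$ is a uniformly random pair of distinct ranks. Hence
\[
\sum_v\ell(v)\le K,\qquad
\E[\ell(v)]\le \frac{K}{n},\qquad
\E[\ell(u)\,\ell(v)]\le\frac{K^2}{n(n-1)}. \qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Colorability}]\label{lem:color}
The greedy algorithm gets stuck with probability at most $n^{-38}$.
\end{lemma}

\begin{proof}
Consider triples $(v,i,T)$ with $v\in V$, $i\in[n]$, and $T$ a set of $k_i$
neighbors of $v$. Call such a triple a \textbf{witness} if
\begin{itemize}
\item[(a)] every vertex of $T$ has rank greater than $i$, and
\item[(b)] $v$ has rank $i$, the algorithm reaches $v$, and $L(v)$ is exactly
the set of colors given to $T$.
\end{itemize}
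If the algorithm is stuck at $v$, form $T$ by picking, for each color of $L(v)$,
one neighbor that holds it. Then $\ell(v)=|T|\le\deg(v)<|S(v)|$, so
$|T|=k_{\pi(v)}$ and $(v,\pi(v),T)$ is a witness.

Now fix a triple, and reveal the ranks in $T$ one at a time. As long as they all
exceed $i$, the ranks $1,\ldots,i$ remain unused, so the next one exceeds $i$
with probability at most $1-i/n$. Thus (a) has probability at most
$(1-i/n)^{k_i}\le e^{-ik_i/n}\le n^{-40}$.

Next, fix $\pi$ and every list other than $L(v)$. This fixes the run of the
algorithm before $v$. So (b) is either impossible, or holds for just one of the
$\binom{|S(v)|}{k_i}$ equally likely values of $L(v)$. A union bound over the
triples gives
\[
\Pr(\text{stuck})\;\le
\sum_{(v,i)\,:\;k_i\le\deg(v)}
\binom{\deg(v)}{k_i}\cdot n^{-40}\cdot\binom{|S(v)|}{k_i}^{-1}
\;\le\; n^2\cdot n^{-40}. \qedhere
\]
\end{proof}

This proves Theorem~\ref{thm:apst}. Since the palettes may have any size above
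the degree, the $(\Delta+1)$ version is a special case.

\begin{corollary}[\textbf{APST for $(\Delta+1)$ coloring}]\label{cor:apst}
Both conclusions of Theorem~\ref{thm:apst} hold when
$\ell(v)=\min(\Delta+1,k_{\pi(v)})$ and the lists are drawn from $[\Delta+1]$.
\end{corollary}

\begin{proof}
Take $S(v)=[\Delta+1]$ for every $v$.
\end{proof}

\section{Sublinear Algorithms from Asymmetric Palette Sparsification}
\label{sec:algs}

For completeness, we recall how the algorithms of~\cite{ACK19,AY26} follow from
Corollary~\ref{cor:apst}. Nothing in this section is new. We assume that $\Delta$
is known.

\begin{theorem}[\cite{ACK19,AY26}]\label{thm:algs}
In each of the following models, a randomized algorithm finds a $(\Delta+1)$
coloring of $G$ with high probability.
\begin{itemize}
\item \textbf{\emph{Graph streaming:}} one pass over the edges, in any order,
with $\Ot(n)$ space.
\item \textbf{\emph{Sublinear time:}} $\Ot(n^{3/2})$ time, with non-adaptive
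queries to the adjacency lists and the adjacency matrix.
\item \textbf{\emph{Massively parallel computation (MPC):}} $O(1)$ rounds, with
the edges spread over $\Ot(n)$ machines, each of which can store, and in a round
send and receive, $\Ot(n)$ bits.
\end{itemize}
\end{theorem}

\paragraph{Conflict graphs.}
The lists of Corollary~\ref{cor:apst} can be sampled without seeing any edge, and
they take $\Ot(n)$ space. Call an edge $uv$ a \emph{conflict edge} if
$L(u)\cap L(v)\neq\emptyset$. Other edges never block a color, so the greedy
algorithm needs only the conflict edges. For distinct $u$ and $v$,
\begin{equation}\label{eq:conflict}
\E\,|L(u)\cap L(v)|=\frac{\E[\ell(u)\,\ell(v)]}{\Delta+1}
=\frac{O(\log^4 n)}{\Delta+1}.
\end{equation}
As $|E|\le n\Delta/2$, the expected number of conflict edges is $O(n\log^4 n)$.

\paragraph{Graph streaming.}
Sample the lists, store the conflict edges as they arrive, and run the greedy
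algorithm when the stream ends.

\paragraph{Sublinear time.}
If $\Delta\le\sqrt n$, read the whole graph and color it greedily. Otherwise,
for each color, query all pairs of vertices whose lists both contain it. This
finds every conflict edge, and by~\eqref{eq:conflict} it takes
$\Ot(n^2/\Delta)=\Ot(n^{3/2})$ queries in expectation. The greedy algorithm then
runs in time nearly linear in the size of the lists and the number of queries.

\paragraph{MPC.}
One machine samples the lists and sends a different piece of them to each
machine. Each machine forwards its piece to all the others. The machines then
send their conflict edges to the first machine, which runs the greedy algorithm.

\medskip
To turn these expected costs into worst-case ones, run $O(\log n)$ independent
copies, and abandon any copy whose number of conflict edges (or queries) exceeds
twice its expectation bound. In MPC, the machines report their counts before
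they send any edges. With high probability, some copy survives, by Markov's
inequality, and no copy gets stuck. This proves Theorem~\ref{thm:algs}.

\section{Concluding Remarks}\label{sec:conc}

The greedy algorithm works because a vertex has fewer neighbors than colors. The
proof of APST given here applies the same fact to subsets: a vertex has fewer
$k$-sets of neighbors than $k$-sets of colors.

This also bears on a question in~\cite{AY26}, which asks what fraction of the
vertices can be colored from lists of constant average size drawn from
$[\Delta+1]$. Give every vertex an independent random $k$-subset of $[\Delta+1]$,
and let the random-order greedy algorithm skip a vertex instead of stopping. If
$v$ is skipped, then some set $T$ of $k$ neighbors precedes $v$ and holds exactly
$L(v)$. A fixed $T$ precedes $v$ with probability $1/(k+1)$, and the binomial
coefficients cancel as before. So each vertex is colored with probability at
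least $k/(k+1)$. We do not claim that this fraction is the best possible.

Our argument does not prove the original PST, where all lists have size
$O(\log n)$ and greedy coloring fails already on a large clique. It would be
interesting to know whether some other family of witnesses gives a short proof of
that theorem.

\appendix
\section{Appendix: A Sharper Count of the Witnesses}\label{sec:sharp}

The proof of Lemma~\ref{lem:color} gives away a factor of $n$ by ignoring the
probability that $v$ has rank $i$. Keeping it yields the following bound.

\begin{proposition}\label{prop:sharp}
In Theorem~\ref{thm:apst}, replace $k_1,\ldots,k_n$ by arbitrary positive
integers. Then the greedy algorithm gets stuck with probability at most
$\sum_{i=1}^n(1-i/n)^{k_i}$.
\end{proposition}

\begin{proof}
Define witnesses as before. Fix $v$ and $i$ with $k:=k_i\le\deg(v)$. For each
set $T$ of $k$ neighbors of $v$, the probability that $\pi(v)=i$ and (a) holds is
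$\frac1n\binom{n-i}{k}/\binom{n-1}{k}$. Given this event, (b) has probability at
most $1/\binom{|S(v)|}{k}$, as before. Also,
\[
\frac{\binom{\deg(v)}{k}}{\binom{|S(v)|}{k}}
\le\frac{\binom{\deg(v)}{k}}{\binom{\deg(v)+1}{k}}
=1-\frac{k}{\deg(v)+1}
\le 1-\frac kn
=\frac{\binom{n-1}{k}}{\binom{n}{k}}.
\]
So the pair $(v,i)$ contributes at most
$\frac1n\binom{n-i}{k}/\binom nk\le\frac1n(1-i/n)^k$ to the union bound. Summing
over $v$ and $i$ completes the proof.
\end{proof}

\begin{corollary}
Let $0<\delta<1$, $t:=\ln(n/\delta)$, $k_i:=\lceil tn/i\rceil$, and
$S(v):=[\Delta+1]$ for all $v$. Then the greedy algorithm succeeds with
probability at least $1-\delta$, and the average list size is always at most
$2+t\,(1+\ln(\Delta+1))$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:sharp}, the failure probability is at most
$ne^{-t}=\delta$. The vertices of rank at most $n/(\Delta+1)$ have at most $n$
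colors in total. The others have at most
\[
\sum_{n/(\Delta+1)<i\le n}\left(1+\frac{tn}{i}\right)
\le n+tn\,(1+\ln(\Delta+1)). \qedhere
\]
\end{proof}

For $\delta=n^{-39}$ these are the lists of Corollary~\ref{cor:apst}. So for
$\Delta\ge2$, the original lists of~\cite{AY26} already have average size
$O(\log n\log\Delta)$.

\end{document}
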